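# The exact strong converse exponent of the cooperative multiple access channel with states, and the effect of feedback and lookahead

Claude

*Autonomous unpublished manuscript*

## Abstract

Zaidi, Piantanida and Shamai studied a multiple access channel in which one encoder knows both messages and the whole state sequence, while the other knows only the common message and the past states. They gave an inner bound in 2011 and later found the capacity region.

We determine, at every rate pair, the exact exponent of the optimal probability of correct decoding, for all finite channels and for the Gaussian channel. The formula is single-letter, its converse holds at every blocklength, and its zero set is the capacity region. This gives an exponential strong converse. A special case is the exact strong converse exponent of the Gel'fand–Pinsker channel.

We also construct a channel on which feedback to the informed encoder enlarges the capacity region, contrary to an earlier assertion. The same channel shows that the standard binning region is not the capacity region when both encoders know the same state noncausally.

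## 1. Model and previous results

Logarithms are natural. The states $S_i$ are i.i.d. with law $Q$, and the channel $W(y|x_1,x_2,s)$ is memoryless. Alphabets are finite unless stated otherwise. The message pair $M=(M_c,M_1)$ is uniform on $[L_c]\times[L_1]$ and independent of the states.

Encoder 1 sends $X_1^n(M,S^n)$. Encoder 2 sends $X_{2,i}(M_c,S^{i-d})$, where $d\ge1$ is a delay. The model of [1] is $d=1$. The decoder estimates $M$ from $Y^n$.

For $R_c,R_1\ge0$, let $\pi_{n,d}(R_c,R_1)$ be the supremum of the probability of correct decoding over codes with $L_c\ge e^{nR_c}$ and $L_1\ge e^{nR_1}$. Randomization does not change this supremum, since the randomness can be fixed.

A *test law* is an arbitrary joint law $p$ of $(S,V,U,X_1,X_2,Y)$ with $U,V$ finite. It need not agree with $Q$ or $W$. Define

$$
\begin{aligned}
A(p)&=I(U;Y|V,X_2)-I(U;S|V,X_2),\\
B(p)&=I(U,V,X_2;Y)-I(U,V;S|X_2),\\
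p^\circ&=p_{X_2}\,Q\,p_{V,U,X_1|S,X_2}\,W,\\
D(p)&=D(p\|p^\circ)=\Lambda-H(S|X_2)-H(Y|S,V,U,X_1,X_2),
\end{aligned}
$$

where $\Lambda=-\mathbb E_p\ln[Q(S)W(Y|X_1,X_2,S)]$. Thus $D(p)=0$ means that $S\sim Q$ is independent of $X_2$ and that $Y$ is produced by $W$. Put

$$
\mathcal C=\{(R_c,R_1)\ge0:\ R_1\le A(p),\ R_c+R_1\le B(p)\text{ for some }p\text{ with }D(p)=0\}.
$$

The best previous results known to me are these.

* **This model.** Theorem 1 of [1] achieves a subset of $\mathcal C$, and Theorem 4 of [1] gives the Gaussian capacity region. Theorem 1 of [2] shows that $\mathcal C$ is the capacity region. Somekh-Baruch, Shamai and Verdú [3] had solved the case in which Encoder 2 has no state information. These results concern vanishing error probability. The arXiv version of [2] also asserts, after its Theorem 1, that $\mathcal C$ remains the capacity region with output feedback to Encoder 1.

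* **Strong converses.** For the single-user Gel'fand–Pinsker channel [4], Tyagi and Narayan [5] proved the strong converse. Oohama [6] gave a lower bound on its exponent. Exact exponents are known for channels without state [7] and for source coding with side information [8].

* **Two noncausal encoders.** The standard inner bound is the binning region of [9], restated in [10, Lemma 1]. Philosof and Zamir [9] showed that it is not tight when the encoders know different states.

## 2. New results

Define

$$
F(p)=D(p)+\max\{0,\ R_1-A(p),\ R_c+R_1-B(p)\},\qquad E(R_c,R_1)=\inf_pF(p),
$$

and let $\tau=|\mathcal S||\mathcal X_1||\mathcal X_2||\mathcal Y|$.

**Theorem 1 (exact exponent).** For every finite channel and all $R_c,R_1\ge0$:

(a) $\pi_{n,d}(R_c,R_1)\le e^{-nE(R_c,R_1)}$ for all $n,d\ge1$.

(b) If $1\le d_n=o(n)$, then $-\frac1n\ln\pi_{n,d_n}(R_c,R_1)\to E(R_c,R_1)$.

(c) The infimum is attained with $|\mathcal U|,|\mathcal V|\le\tau+3$.

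(d) If Encoder 2 has no state information, the same statements hold with $V$ restricted to be constant.

**Corollary 2 (strong converse).** The zero set of $E$ is $\mathcal C$. Hence, outside $\mathcal C$, the success probability of every code is exponentially small. Moreover, if a code of length $n$ and rates $(R_c,R_1)$ succeeds with probability $\pi>0$, then

$$
\big((R_c-\eta)^+,(R_1-\eta)^+\big)\in\mathcal C,\qquad
\eta=\frac{\ln(1/\pi)}n+8(\tau+3)^{3/2}\sqrt{\frac{\ln(1/\pi)}n}.
$$

So tolerating any fixed error probability below one gains only $O(n^{-1/2})$ in rate.

Taking $X_2$ constant and $R_c=0$ in (d) gives the exact exponent of the Gel'fand–Pinsker channel:

$$
\min_{p_{USXY}}\Big\{D(p_S\|Q)+D(p_{Y|USX}\|W\,|\,p_{USX})+\big[R-I(U;Y)+I(U;S)\big]^+\Big\}.
$$

Theorem 1 also covers an Encoder 2 that sees $S^i$: replace $\mathcal X_2$ by the set of maps $\mathcal S\to\mathcal X_2$.

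The Gaussian model of [1] is $Y=X_1+X_2+S+Z$, with independent centered Gaussian state and noise of positive variances. The constraints are $\sum_iX_{j,i}^2\le nP_j$, where $P_j>0$. Here $Q$ and $W$ are densities, so $\Lambda$ is an affine function of second moments. Define

$$
\begin{aligned}
E_G=\inf\Big[\Lambda-\min\big\{&h(S|X_2)+h(Y|S,X_1,X_2),\\
&h(S,Y|X_2)-R_1,\\
&h(Y)+h(S|X_2,Y)-R_c-R_1\big\}\Big].
\end{aligned}\tag{1}
$$

The infimum is over all centered jointly Gaussian $(S,X_1,X_2,Y)$ with $\mathbb EX_j^2\le P_j$. This is a convex program in one $4\times4$ covariance matrix.

**Theorem 3 (Gaussian channel).** Statements (a) and (b) hold with $E_G$ in place of $E$. They remain true if Encoder 2 has no state information, and also if Encoder 1 has output feedback. The zero set of $E_G$ is the region of [1, Theorem 4].

For the last result, define

$$
C_{\rm sl}=\sup\min\{I(U;Y|V)-I(U;S|V),\ I(U,V;Y)-I(U,V;S)\},\tag{2}
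$$

with the supremum over laws $Q\,p_{V|S}\,p_{X_2|V,S}\,p_{U,X_1|V,S}\,W$. Every point of $\mathcal C$ has $R_1\le C_{\rm sl}$, as one sees by absorbing $X_2$ into $V$.

The same bound holds in the binning region for two encoders with independent messages and the same noncausal state. Indeed, that region uses laws $Q\,p_{U,X_1|S}\,p_{V,X_2|S}\,W$ and bounds $R_1$ and $R_1+R_2$ by the two expressions in (2). The bound also survives taking the convex hull.

**Theorem 4 (feedback and lookahead).** There is a finite channel with a uniform binary state on which some pair $(0,R_1)$ with $R_1>C_{\rm sl}$ is achievable with vanishing error in each of these settings:

(a) Encoder 2 sees $S^{i-1}$, and Encoder 1 has output feedback.

(b) Encoder 2 sees $S^{i+1}$, and there is no feedback.

Part (a) disproves the feedback assertion in [2]. It does not affect the main theorem of that paper. Part (b) shows that the binning region is strictly suboptimal even when both encoders know the same state.

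## 3. The converse in Theorem 1

For a test law, write

$$
\begin{aligned}
\phi_1&=H(S|V,X_2)-H(Y|V,X_2),\\
\phi_2&=H(S|U,V,X_2)-H(Y|U,V,X_2),\\
\phi_3&=H(Y|S,V,U,X_1,X_2).
\end{aligned}
$$

Then

$$
A=\phi_2-\phi_1,\qquad B=H(Y)-H(S|X_2)+\phi_2,\qquad D=\Lambda-H(S|X_2)-\phi_3.\tag{3}
$$

Fix a deterministic code with success probability $\pi>0$. Following the change-of-measure method of Gu–Effros and Tyagi–Watanabe [11], we condition on correct decoding. All entropies in this section refer to this conditional law, under which $M$ is a function of $Y^n$.

Let $T$ be independent and uniform on $[n]$. Define a test law $p$ by

$$
V=(T,M_c,S^{T-1},Y_{T+1}^n),\quad U=M_1,\quad (S,X_1,X_2,Y)=(S_T,X_{1,T},X_{2,T},Y_T).
$$

Since $d\ge1$, the input $X_2$ is a function of $V$.

Each atom of $(M,S^n,Y^n)$ has probability $\prod_iQ(s_i)W(y_i|x_{1,i},x_{2,i},s_i)/(L_cL_1\pi)$. Taking expected logarithms gives

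$$
-\ln\pi=\ln(L_cL_1)+n\Lambda-H(M,S^n,Y^n).\tag{4}
$$

The inputs are functions of $(M,S^n)$, so

$$
H(Y^n|M,S^n)=\sum_iH(Y_i|M,S^n,Y_{i+1}^n)\le n\phi_3.
$$

With $\Delta=H(M,S^n)-nH(S|X_2)$, equation (4) therefore yields

$$
-\ln\pi\ge nD(p)+\ln(L_cL_1)-\Delta.\tag{5}
$$

For any random variable $G$,

$$
\begin{aligned}
&H(S_i|G,S^{i-1},Y_{i+1}^n)-H(Y_i|G,S^{i-1},Y_{i+1}^n)\\
&\qquad=H(G,S^i,Y_{i+1}^n)-H(G,S^{i-1},Y_i^n).
\end{aligned}
$$

The sum over $i$ telescopes to $H(G,S^n)-H(G,Y^n)$. This form of the Csiszár sum identity needs no independence. Take $G=M_c$ and $G=M$, both functions of $Y^n$, to obtain

$$
n\phi_1=H(M_c,S^n)-H(Y^n),\qquad n\phi_2=H(M,S^n)-H(Y^n).\tag{6}
$$

Strict causality gives

$$
H(M_c,S^n)\le\ln L_c+\sum_iH(S_i|M_c,S^{i-1})\le\ln L_c+nH(S|X_2).\tag{7}
$$

We now have three bounds on $\Delta$.

1. By (7) and $H(M_1)\le\ln L_1$, we have $\Delta\le\ln(L_cL_1)$.
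2. By (6), $H(M,S^n)=H(M_c,S^n)+nA$. Then (7) gives $\Delta\le\ln L_c+nA$.
3. By (6) and $H(Y^n)\le nH(Y)$, we have $\Delta\le nB$.

Substituting each into (5) gives $-\ln\pi\ge nF(p)$. This proves (a).

For the converse in (d), $X_2^n$ is a function of $M_c$. Hence

$$
H(Y^n)=H(M_c,Y^n)\le\ln L_c+nH(Y|X_2).
$$

By (6), $\Delta\le\ln L_c+n[\phi_2+H(Y|X_2)-H(S|X_2)]$. The bracket equals $A(p')$, where $p'$ has $U'=(U,V)$ and constant $V'$. Since $p'$ has the same $B$ and $D$ as $p$, we get $-\ln\pi\ge nF(p')$. ∎

## 4. Achievability in Theorem 1

We use block-Markov state description as in [2, 12], with a code designed for the test law. The following selection bound uses the Jensen argument of Yassaee, Aref and Gohari [13].

**Lemma 5.** Let $\nu\ll\mu$ be probability laws with density $a=d\nu/d\mu$. Draw $\xi_1,\dots,\xi_K$ i.i.d. from $\mu$. Select one with probability proportional to $a(\xi_k)$, or arbitrarily if all weights vanish. On the set $\{a\le K\}$, the law of the selected point is at least $\nu/2$.

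*Proof.* Let $\mathcal A\subseteq\{0<a\le K\}$. By symmetry and Jensen's inequality, the selected point lies in $\mathcal A$ with probability

$$
K\,\mathbb E\frac{a(\xi_1)1_{\mathcal A}(\xi_1)}{\sum_ka(\xi_k)}
\ \ge\ \int_{\mathcal A}\frac{K}{a+K-1}\,d\nu\ \ge\ \frac{\nu(\mathcal A)}2.\qquad∎
$$

Fix $p$ with $D=D(p)<\infty$, a number $\delta>0$, and a large block length $m$. Put

$$
I_V=I(V;S|X_2),\quad I_U=I(U;S|V,X_2),\quad I_1=I(U;Y|V,X_2),\quad I_2=I(U,V,X_2;Y).
$$

Then $A=I_1-I_U$ and $B=I_2-I_U-I_V$. Define likelihood ratios on blocks of length $m$:

$$
a=\frac{dp^m_{V|SX_2}}{dp^m_{V|X_2}},\quad
b=\frac{dp^m_{U|SVX_2}}{dp^m_{U|VX_2}},\quad
g_1=\frac{dp^m_{U|YVX_2}}{dp^m_{U|VX_2}},\quad
g_2=\frac{dp^m_{UVX_2|Y}}{dp^m_{UVX_2}}.
$$

At conditioning values of probability zero, choose the single-letter numerator law equal to the denominator law. Each ratio then has mean one under its denominator, for every conditioning value. Set

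$$
N_c=\lceil e^{mR_c}\rceil,\quad N_1=\lceil e^{mR_1}\rceil,\quad K=\lceil e^{m(I_V+\delta)}\rceil,\quad J=\lceil e^{m(I_U+\delta)}\rceil.
$$

### One block

A block carries a common message $c\in[N_c]$, a private message $w\in[N_1]$, and an index $k'\in[K]$ known to both encoders. Generate a superposition codebook, with words conditionally independent given their parents:

* $x_2(c,k')\sim p^m_{X_2}$;
* $v(c,k',k)\sim p^m_{V|X_2}$ for $k\in[K]$;
* $u(c,k',k,w,j)\sim p^m_{U|VX_2}$ for $j\in[J]$.

Encoder 2 sends $x_2(c,k')$. Given the state block, an index $k$ is selected with weights $a$, using randomness shared by the encoders. Encoder 1 then selects $j$ with weights $b$ and draws its input from $p^m_{X_1|SVUX_2}$.

Suppose for now that the decoder is told $k$. It lists all quadruples $(c,k',w,j)$ whose words satisfy

$$
g_1\ge e^{m(I_1-\delta)},\qquad g_2\ge e^{m(I_2-\delta)},\tag{8}
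$$

and picks a uniformly random entry. The block succeeds if this entry has the correct $(c,k',w)$.

Let $\mathcal T$ be the set of tuples $(s,v,u,x_1,x_2,y)$ that satisfy (8) and

$$
a\le K,\qquad b\le J,\qquad dp^m/d(p^\circ)^m\le e^{m(D+\delta)}.
$$

By the law of large numbers, $p^m(\mathcal T)\ge1/2$ for large $m$. Two applications of Lemma 5 show that, on $\mathcal T$, the law of the actual tuple is at least $(p^\circ)^m/4$. The actual tuple therefore lies in $\mathcal T$ with probability at least $\frac18e^{-m(D+\delta)}$. In that event the true quadruple is listed.

Now condition on the actual tuple and on $k$. A quadruple with a wrong pair $(c,k')$ has words distributed as $p^m_{UVX_2}$. By Markov's inequality for $g_2$, it is listed with probability at most $e^{-m(I_2-\delta)}$. A quadruple with the right pair and a wrong $w$ has $u\sim p^m_{U|VX_2}$. It is listed with probability at most $e^{-m(I_1-\delta)}$.

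So the number $N$ of listed entries with a wrong $(c,k',w)$ has conditional mean at most

$$
N_cN_1KJe^{-m(I_2-\delta)}+N_1Je^{-m(I_1-\delta)}
\le16e^{m(R_c+R_1-B+3\delta)}+4e^{m(R_1-A+2\delta)}.
$$

When the true quadruple is listed, the block succeeds with probability at least $1/(1+N)$. By Jensen's inequality, for every $(c,k',w)$ the success probability is at least

$$
q=\tfrac1{168}\,e^{-m(F(p)+4\delta)}.
$$

### Chaining the blocks

Use $r=\lfloor n/m\rfloor$ blocks with independent codebooks and randomness. Let $\ell=\lceil d_n/m\rceil+1$. In block $t$, set $k'_t=k_{t-\ell}$, with $k'_t=1$ for $t\le\ell$.

The index $k_{t-\ell}$ depends only on the common message, the shared randomness, and the states through block $t-\ell$. Encoder 2 therefore knows it when block $t$ begins.

The decoder guesses the last $\ell$ indices $k_t$ uniformly and decodes backwards. Block $t$ supplies the index needed for block $t-\ell$. We append one further message pair from $[N_c]\times[N_1]$, which the decoder simply guesses. This ensures $L_c\ge e^{nR_c}$ and $L_1\ge e^{nR_1}$. Leftover channel uses are idle.

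Given everything in earlier blocks, block $t$ would succeed with the true $k_t$ with probability at least $q$. If all these events occur and all guesses are right, the whole message is decoded correctly. Hence

$$
\pi_{n,d_n}\ge q^{\,r}K^{-\ell}(N_cN_1)^{-1}.
$$

Let $n\to\infty$, then $m\to\infty$, then $\delta\to0$. Since $\ell=o(n)$, we obtain

$$
\limsup_n-\tfrac1n\ln\pi_{n,d_n}\le F(p).
$$

Together with (a), this proves (b). If $V$ is constant, then $a\equiv1$ and Encoder 2 never uses the states. This proves achievability in (d). ∎

## 5. Alphabet bounds and Corollary 2

By (3), the numbers $A,B,D$ depend only on $p_{SX_1X_2Y}$ and $\phi_1,\phi_2,\phi_3$.

For each $(v,x_2)$, Carathéodory's theorem reduces $U$ to at most $\tau+2$ values. The reduction preserves the conditional law of $(S,X_1,X_2,Y)$ and the conditional contributions to $\phi_2$ and $\phi_3$. Next, for each $x_2$, the theorem reduces $V$ to at most $\tau+3$ values, preserving the conditional law and all three contributions. Relabel the retained values.

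On these fixed alphabets, the laws that vanish wherever $QW=0$ form a compact set, and $F$ is continuous on it. All other laws have $F=\infty$. This proves (c), also when $V$ is constant, and completes Theorem 1.

*Proof of Corollary 2.* Since the minimum is attained, $E=0$ exactly on $\mathcal C$.

For the quantitative claim, put $\theta=n^{-1}\ln(1/\pi)$, and let $p$ be a minimizer as in (c). By (a), $F(p)\le\theta$.

The function $t\mapsto t^2\ln t^2$ is 2-Lipschitz on $[0,1]$. Also, $\sum(\sqrt\mu-\sqrt\nu)^2\le D(\mu\|\nu)$ for any laws $\mu,\nu$. By Cauchy–Schwarz, laws on $k$ points therefore satisfy

$$
|H(\mu)-H(\nu)|\le2\sqrt{k\,D(\mu\|\nu)}.
$$

By data processing, each joint entropy changes by at most $2(\tau+3)^{3/2}\sqrt\theta$ when $p$ is replaced by $p^\circ$. By (3), each of $A$ and $B$ is a signed sum of four joint entropies, apart from a term $H(X_2)$ in $B$ that does not change. Thus

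$$
R_1\le A(p^\circ)+\eta,\qquad R_c+R_1\le B(p^\circ)+\eta,\qquad D(p^\circ)=0.
$$

If $R_1\ge\eta$, the claim follows. If both rates are at most $\eta$, it is trivial. Otherwise $R_1<\eta<R_c$. In that case replace $(V,U)$ in $p^\circ$ by $((V,U),\text{constant})$. This makes $A=0$ and preserves $B$, so $(R_c-\eta,0)\in\mathcal C$. ∎

## 6. Proof of Theorem 3

**Converse.** Allow $X_{1,i}$ to depend on $(M,S^n,Y^{i-1})$, and condition on correct decoding. The conditional law is at most $1/\pi$ times the original law, so second moments remain finite. As in (4),

$$
-\ln\pi=\ln(L_cL_1)+n\Lambda-h(S^n,Y^n),\tag{9}
$$

where $\Lambda$ is computed from the time-averaged second moments of $(S_i,X_{1,i},X_{2,i},Y_i)$. In particular, $h(S^n,Y^n)$ is finite.

Let $h_*$ denote entropy under the centered Gaussian law with these second moments. This law is feasible in (1). The time average of any conditional differential entropy among these four variables is at most its $h_*$ value. To see this, subtract the best linear predictor for the averaged moments, apply the Gaussian maximum-entropy bound, and use concavity of $\ln\det$.

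Since $M$ is a function of $Y^n$ and $X_{2,i}$ is a function of $(M_c,S^{i-1})$, the forward chain rule gives

$$
\begin{aligned}
h(S^n,Y^n)&=H(M)+h(S^n|M)+h(Y^n|M,S^n)\\
&\le\ln(L_cL_1)+nh_*(S|X_2)+nh_*(Y|S,X_1,X_2),\\
h(S^n,Y^n)&=H(M_c)+h(S^n,Y^n|M_c)\le\ln L_c+nh_*(S,Y|X_2),\\
h(S^n,Y^n)&=h(Y^n)+h(S^n|Y^n,M_c)\le nh_*(Y)+nh_*(S|X_2,Y).
\end{aligned}
$$

Substitution in (9) gives $-\ln\pi\ge nE_G$.

**Achievability.** Take a Gaussian law with finite objective in (1). That objective equals

$$
D_G+\max\{0,\ R_1-A_G,\ R_c+R_1-A_G-I(X_2;Y)\},\tag{10}
$$

where $D_G=\Lambda-h(S|X_2)-h(Y|S,X_1,X_2)$ and $A_G=I(X_1;Y|S,X_2)$.

We may assume $\mathbb EX_j^2<P_j$. Indeed, shrinking both inputs slightly while keeping $(S,Y)$ fixed changes only $\Lambda$, and does so continuously.

By Gram–Schmidt, there are independent centered Gaussians $X_2,S',X',Z'$ such that

$$
S'=S-\mathbb E[S|X_2],\qquad X'=X_1-\mathbb E[X_1|S,X_2],\qquad Y=c_2X_2+c_0S'+c_1X'+Z'.
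$$

Both $S'$ and $Z'$ have positive variance, since $D_G<\infty$.

Take $V$ constant. If $c_1X'=0$, take $U$ constant too. Otherwise make Costa's choice [14]: let $U=X'+\beta c_0S'$, where $\beta(c_1X'+Z')$ is the best linear estimate of $X'$ from $c_1X'+Z'$. Then

$$
U-\beta(Y-c_2X_2)=X'-\beta(c_1X'+Z')
$$

is independent of $(S,X_2,Y)$, so $I(U;S|X_2,Y)=0$.

In both cases $A=I(U;Y|S,X_2)=A_G$ and $B=A_G+I(X_2;Y)$. Also $D=D_G$, because $U$ is a function of $(S,X_1,X_2)$. Thus $F(p)$ equals (10).

The likelihood ratios of Section 4 exist and have integrable logarithms, so that proof applies with one change. An encoder whose block has energy above $mP_j$ sends zeros instead, and $\mathcal T$ also requires both energies to be within their limits. We still have $p^m(\mathcal T)\to1$. The resulting code uses neither feedback nor states at Encoder 2.

**Zero set.** The objective in (1) is lower semicontinuous in the covariance matrix. By convexity of divergence, $D_G$ dominates the divergences of $S$ and of $Y-X_1-X_2-S$ from the true state and noise laws. Sublevel sets are therefore compact, and the infimum is attained.

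So $E_G=0$ exactly when some feasible law with $D_G=0$ satisfies

$$
R_1\le A_G,\qquad R_c+R_1\le A_G+I(X_2;Y).
$$

When $D_G=0$, the state and the channel have their true laws, and $X_2$ is independent of $S$. The two bounds are then those of [1, Theorem 4] at powers $\mathbb EX_j^2\le P_j$, with $\rho_{12}$ and $\rho_{1s}$ the correlations of $X_1$ with $X_2$ and $S$. Changing signs so that $\rho_{12}\ge0\ge\rho_{1s}$ can only increase the bounds, and the capacity region is monotone in the powers. Hence the two regions coincide. ∎

## 7. Proof of Theorem 4

Notation in this section is local. Let $\varepsilon>0$ be small. All constants implied by $O(\cdot)$ are absolute. In particular, they do not depend on the auxiliary variables or their alphabets.

### The channel

Put $L=\lceil\exp(\varepsilon^{-6})\rceil$. The state $S$ is uniform on $\{\pm1\}$. The inputs are $X_1=(X,G)\in\{\pm1\}\times[L]$ and $X_2\in\{\pm1\}$. The output $Y=(Z,\tilde G)$ has two conditionally independent components:

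* $Z\in\{\pm1\}$ has conditional mean $\varepsilon(3X+X_2+S)$.
* $\tilde G$ is an erasure with probability $3\varepsilon^2(1+XS)/\ln L$, and equals $G$ otherwise.

The second component charges Encoder 1 a cost of $3\varepsilon^2(1+XS)$ nats. Huang, Liu and Liu [15] use a similar large-alphabet device in their two-letter counterexample to Marton's bound.

Let $R_*=\ln L+\frac32\varepsilon^2$. We will prove

$$
C_{\rm sl}\le R_*+12\varepsilon^4+O(\varepsilon^6),\tag{11}
$$

and that settings (a) and (b) respectively achieve the rates

$$
R_*+\tfrac{27}2\varepsilon^4-O(\varepsilon^5)\qquad\text{and}\qquad R_*+\tfrac{49}4\varepsilon^4-O(\varepsilon^6).\tag{12}
$$

The theorem then follows by fixing a sufficiently small $\varepsilon$.

A $\pm1$ variable with mean $t$ has entropy $\ln2-f(t)$, where

$$
f(t)=\frac{t^2}2+\frac{t^4}{12}+O(t^6),\qquad f''\ge1.
$$

### The upper bound (11)

Fix a law in (2). Replacing $Y$ by $Z$ lowers each expression in (2) by at most

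$$
H(\tilde G)\le\ln L-3\varepsilon^2-3\varepsilon^2\mathbb E[XS]+O(\varepsilon^6).
$$

The error term covers the entropy of the erasure indicator, whose mean is $O(\varepsilon^8)$.

Bound the minimum in (2) by the average with weights $1-\lambda$ and $\lambda$, where $\lambda=\frac32\varepsilon^2$. With $Z$ in place of $Y$, this average is

$$
I(U;Z|V)-I(U;S|V)+\lambda[I(V;Z)-I(V;S)].
$$

We have $I(V;Z)\le\mathbb Ef(\mathbb E[Z|V])$. Since $S$ is uniform, we also have $I(V;S)\ge\frac12\mathbb E\big[(\mathbb E[S|V])^2\big]$. It therefore suffices to prove, under each conditional law given $V=v$, that

$$
\begin{aligned}
\Psi&:=I(U;Z)-I(U;S)+\lambda f(\mathbb EZ)-\tfrac\lambda2(\mathbb ES)^2-3\varepsilon^2\mathbb E[XS]\\
&\le\tfrac92\varepsilon^2+12\varepsilon^4+O(\varepsilon^6).
\end{aligned}\tag{13}
$$

Work under this conditional law. Given $S$, the input $X_2$ is independent of $(U,X)$. Write $\mathbb E[X_2|S]=\alpha+\beta S$ with $|\alpha|+|\beta|\le1$.

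Let $x=\mathbb E[X|U]$ and $s=\mathbb E[S|U]$. Then $\mathbb E[Z|U]=\varepsilon\mu$, where

$$
\mu=3x+\alpha+(1+\beta)s.
$$

Use bars for means, and set

$$
\delta=\mathbb E[1-x^2],\qquad\sigma^2=\operatorname{Var}s,\qquad\gamma=\operatorname{Cov}(x,s).
$$

Note that $|\gamma|\le\sigma$. We have

$$
\begin{aligned}
I(U;Z)&=\tfrac{\varepsilon^2}2\operatorname{Var}\mu+\tfrac{\varepsilon^4}{12}(\mathbb E\mu^4-\bar\mu^4)+O(\varepsilon^6),\\
\operatorname{Var}\mu&=9(1-\delta-\bar x^2)+6(1+\beta)\gamma+(1+\beta)^2\sigma^2,\\
I(U;S)&\ge\sigma^2/2,\\
\mathbb E[XS]&\ge\bar x\bar s+\gamma-\delta.
\end{aligned}
$$

The last line uses $|\operatorname{Cov}(X,S|U)|\le\mathbb E[\,|X-x|\mid U]=1-x^2$.

Put $r=\delta+|\bar x|+|\bar s|+\sigma$. We have $\mathbb E|s|\le r$, $\mathbb Ex^2=1-\delta$, $\mathbb Ex^3=\bar x+O(\delta)$ and $\mathbb Ex^4=1+O(\delta)$. Hence

$$
\bar\mu=\alpha+O(r),\qquad\mathbb E\mu^4=81+54\alpha^2+\alpha^4+O(r).
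$$

Combining these estimates gives

$$
\begin{aligned}
\Psi\le{}&\tfrac92\varepsilon^2+\big(\tfrac{27}4+\tfrac{21}4\alpha^2\big)\varepsilon^4
-\varepsilon^2\big[\tfrac32\delta+\tfrac12(3\bar x+\bar s)^2+\tfrac14\bar s^2\big]\\
&+3|\beta|\varepsilon^2\sigma-\big(\tfrac12-2\varepsilon^2\big)\sigma^2+O(\varepsilon^4r)+O(\varepsilon^6).
\end{aligned}
$$

The quadratic form in $(\bar x,\bar s)$ is positive definite. So, for small $\varepsilon$, the bracketed term absorbs the error $O(\varepsilon^4(\delta+|\bar x|+|\bar s|))$ at a cost of $O(\varepsilon^6)$. The terms involving $\sigma$, including $O(\varepsilon^4\sigma)$, have maximum $\frac92\beta^2\varepsilon^4+O(\varepsilon^6)$.

The coefficient of $\varepsilon^4$ is therefore at most

$$
\tfrac{27}4+\tfrac{21}4\alpha^2+\tfrac92\beta^2\le12.
$$

This proves (13), and hence (11).

### Coding over pairs of channel uses

Both schemes treat two consecutive uses as one use of a memoryless single-user channel. A superscript $(i)$ marks the time of an input within the pair.

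The Gel'fand–Pinsker theorem [4] says that any rate below $I(\text{auxiliary};\text{output})-I(\text{auxiliary};\text{state})$ is achievable. We use the auxiliary $(U,G^{(1)},G^{(2)})$, where the $G^{(i)}$ are uniform and independent of each other, of $U$, and of the states. The erasure components contribute at least $\ln L$ times the expected number of unerased symbols. So every rate below

$$
\ln L-3\varepsilon^2+\frac12\Big[I(U;Z_1,Z_2)-I(U;S_1,S_2)-3\varepsilon^2\sum_{i=1}^2\mathbb E[X^{(i)}S_i]\Big]\tag{14}
$$

per channel use is achievable.

### Setting (a): feedback

Let $U=(\Theta,\Xi)$, where $\Theta$ is a uniform sign and $\Xi$ is Bernoulli$(3\varepsilon)$. These are independent of each other and of the states. The encoders send

$$
X^{(1)}=\Theta,\quad X_2^{(1)}=1,\qquad
X^{(2)}=\begin{cases}-\Theta,&\Xi=0,\\ Z_1,&\Xi=1,\end{cases}\quad X_2^{(2)}=S_1.
$$

Thus $U$ specifies a feedback strategy, which serves as the input to the two-use channel. The last two terms in the bracket of (14) vanish.

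For the first use,

$$
I(U;Z_1)=\tfrac12f(4\varepsilon)+\tfrac12f(2\varepsilon)-f(\varepsilon)=\tfrac92\varepsilon^2+\tfrac{45}4\varepsilon^4+O(\varepsilon^6).
$$

Bayes' rule gives

$$
\mathbb E[\Theta|Z_1]=\frac{3\varepsilon Z_1}{1+\varepsilon Z_1},\qquad
\mathbb E[S_1|U,Z_1]=\frac{\varepsilon Z_1}{1+\varepsilon Z_1(3\Theta+1)}.
$$

The first formula implies $\mathbb E[X^{(2)}|Z_1]=O(\varepsilon^2)$ and $\operatorname{Cov}(X^{(2)},\Theta|Z_1)=-1+O(\varepsilon)$. The second gives $\mathbb E[Z_2|U,Z_1]=\varepsilon\mu$, where now

$$
\mu=3X^{(2)}+\varepsilon Z_1-\varepsilon^2(3\Theta+1)+O(\varepsilon^3).
$$

Consequently,

$$
\operatorname{Var}(\mu|Z_1)=9+18\varepsilon^2+O(\varepsilon^3),\quad
\mathbb E[\mu^4|Z_1]=81+O(\varepsilon),\quad
\mathbb E[\mu|Z_1]=O(\varepsilon).
$$

The expansion of $f$ yields

$$
I(U;Z_2|Z_1)=\tfrac92\varepsilon^2+\tfrac{63}4\varepsilon^4+O(\varepsilon^5).
$$

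The bracket in (14) is thus $9\varepsilon^2+27\varepsilon^4+O(\varepsilon^5)$. This gives the first rate in (12).

### Setting (b): one symbol of lookahead

Encoder 2 swaps the two states, sending $X_2^{(1)}=S_2$ and $X_2^{(2)}=S_1$. Let $U=(U_1,U_2)\in\{\pm1\}^2$ and $X^{(i)}=U_i$, with joint law

$$
p(u,s)=\tfrac1{16}(1+\rho u_1u_2)(1+tu_1s_2+tu_2s_1),\qquad\rho=-\tfrac29,\quad t=3\varepsilon^2.
$$

The state marginal is uniform on $\{\pm1\}^2$, as required. Direct calculation gives

$$
\mathbb E[U_iS_i]=t\rho=-\tfrac23\varepsilon^2,\qquad I(U;S_1,S_2)=t^2+O(t^3)=9\varepsilon^4+O(\varepsilon^6).
$$

Given $(U,S_1,S_2)$, the outputs $Z_i$ are independent with means $\varepsilon(3U_i+S_1+S_2)$. Each $Z_i$ is uniform, and $\mathbb E[Z_i|U]=\varepsilon(3U_i+t(U_1+U_2))$. Hence

$$
I(U;Z_i)=\tfrac{\varepsilon^2}2\big(9+6t(1+\rho)\big)+\tfrac{81}{12}\varepsilon^4+O(\varepsilon^6)
=\tfrac92\varepsilon^2+\tfrac{55}4\varepsilon^4+O(\varepsilon^6).
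$$

Next,

$$
\operatorname{Cov}(Z_1,Z_2|U)=\varepsilon^2\operatorname{Var}(S_1+S_2|U)=2\varepsilon^2+O(\varepsilon^6).
$$

For two signs, the $L^1$ distance between the joint law and the product of its marginals equals the absolute covariance. Pinsker's inequality therefore gives $I(Z_1;Z_2|U)\ge2\varepsilon^4-O(\varepsilon^8)$.

The choice of $\rho$ cancels the unconditional correlation:

$$
\mathbb E[Z_1Z_2]=\varepsilon^2(9\rho+2+O(t))=O(\varepsilon^4).
$$

So $I(Z_1;Z_2)=O(\varepsilon^8)$. Using the identity

$$
I(U;Z_1,Z_2)=I(U;Z_1)+I(U;Z_2)+I(Z_1;Z_2|U)-I(Z_1;Z_2),
$$

the bracket in (14) is at least

$$
9\varepsilon^2+\big(\tfrac{55}2+2-9+4\big)\varepsilon^4-O(\varepsilon^6)=9\varepsilon^2+\tfrac{49}2\varepsilon^4-O(\varepsilon^6).
$$

This gives the second rate in (12) and proves Theorem 4. ∎

The exact capacity regions in settings (a) and (b) are not determined here.

## References

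1. A. Zaidi, P. Piantanida, S. Shamai, "Multiple access channel with states known noncausally at one encoder and only strictly causally at the other encoder," ISIT 2011; arXiv:1105.5975.
2. A. Zaidi, P. Piantanida, S. Shamai, "Capacity region of multiple access channel with states known noncausally at one encoder and only strictly causally at the other encoder," arXiv:1201.3278; journal version in *IEEE Trans. Inf. Theory* 59 (2013).
3. A. Somekh-Baruch, S. Shamai, S. Verdú, "Cooperative multiple-access encoding with states available at one transmitter," *IEEE Trans. Inf. Theory* 54 (2008).
4. S. I. Gel'fand, M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory* 9 (1980).
5. H. Tyagi, P. Narayan, "The Gelfand-Pinsker channel: strong converse and upper bound for the reliability function," arXiv:0910.0653.
6. Y. Oohama, "Strong converse exponent for state dependent channels with full state information at the sender," arXiv:1603.06344.
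7. G. Dueck, J. Körner, "Reliability function of a discrete memoryless channel at rates above capacity," *IEEE Trans. Inf. Theory* 25 (1979).
8. D. Takeuchi, S. Watanabe, "Tight exponential strong converse for source coding problem with encoded side information," arXiv:2209.10275; S. Watanabe, "Tight exponential strong converses for lossy source coding with side-information and distributed function computation," arXiv:2504.16380.
9. T. Philosof, R. Zamir, "On the loss of single-letter characterization: the dirty multiple access channel," *IEEE Trans. Inf. Theory* 55 (2009).
10. R. Khosravi-Farsani, F. Marvasti, "Capacity bounds for multiuser channels with non-causal channel state information at the transmitters," arXiv:1102.3410.
11. H. Tyagi, S. Watanabe, "Strong converse using change of measure arguments," arXiv:1805.04625.
12. A. Lapidoth, Y. Steinberg, "The multiple access channel with causal and strictly causal side information at the encoders," Int. Zurich Seminar on Communications, 2010.
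13. M. H. Yassaee, M. R. Aref, A. Gohari, "A technique for deriving one-shot achievability results in network information theory," ISIT 2013.
14. M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory* 29 (1983).
15. M. Huang, Y. Liu, Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869.
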